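\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[hidelinks]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ztwo}{\Z/2\Z}
\newcommand{\unit}{\mathbb{I}}
\newcommand{\cat}{\mathcal{C}}
\newcommand{\FR}{\mathsf{Z}}
\newcommand{\Gr}{\mathsf{G}}
\newcommand{\SSS}{\mathsf{X}}
\newcommand{\qd}{\mathsf{d}}
\newcommand{\mt}{\mathsf{t}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ptr}{\operatorname{ptr}}
\newcommand{\Exp}{\operatorname{Exp}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\coev}{\operatorname{coev}}
\newcommand{\osp}{\mathfrak{osp}(1\vert 2)}
\newcommand{\Uq}{\overline{U}_q^H(\osp)}

\newtheorem{thm}{Theorem}
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}[Lem]{Proposition}
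\newtheorem{Thm}[Lem]{Theorem}
\newtheorem{Def}[Lem]{Definition}
\theoremstyle{definition}
\newtheorem{Rem}[Lem]{Remark}

\title[Relative modularity for $\osp$]{A direct proof of relative modularity for unrolled quantum $\osp$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Costantino, Harper, Robertson and Young proved that weight modules over the restricted unrolled quantum group of $\osp$ form a relative modular category when the order $r$ of the root of unity is not $4$ modulo $8$. We give a short, self-contained proof. A sum over roots of unity shows that a meridian labelled by a Kirby colour acts through a single monomial in the generators. This formula yields both the modularity condition and the existence of the modified trace. With a suitable pivotal structure and grading, the same proof applies when $r>4$ is $4$ modulo $8$.
\end{abstract}

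\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

The purpose of this paper is to give an elementary proof of the main theorem of Costantino, Harper, Robertson and Young \cite{CHRY}. Let $q=e^{2\pi\sqrt{-1}/r}$, where $r\geq 3$ and $r\neq 4$, and let $\cat$ be the category of finite dimensional weight modules over the restricted unrolled quantum group $\Uq$. Their theorem states that $\cat$ is relative modular if $r\not\equiv 4 \bmod 8$. By work of De Renzi \cite{DR}, it follows that the associated $3$-manifold invariants of \cite{CGP} extend to a non-semisimple topological field theory. We prove the following statement.

\begin{thm}[Theorem \ref{thm:main}]\label{thm:intro}
The category $\cat$ admits a relative modular structure with relative modularity parameter $-m$, where
\[
m=\begin{cases}
r & \text{if $r$ is odd or } r\equiv 0 \bmod 8,\\
r/2 & \text{if } r\equiv 2 \bmod 4,\\
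r/4 & \text{if } r\equiv 4 \bmod 8.
\end{cases}
\]
\end{thm}

For $r\not\equiv 4\bmod 8$, the structure we obtain is exactly that of \cite{CHRY}; see Remark \ref{rem:compare}. The remaining case requires no additional argument. It uses a pivotal structure outside the family examined in \cite{CHRY}, so it does not conflict with the obstruction found there.

The proof in \cite{CHRY} follows the strategy of De Renzi, Geer and Patureau-Mirand \cite{DGP20}. One first proves that $\cat$ is unimodular and applies the existence theorem of \cite{GKP} to obtain a modified trace. Modified dimensions are then extracted from open Hopf links. Next, the handle slide property shows that a Kirby meridian is transparent, and transparent morphisms are shown to factor through one-dimensional modules. Finally, modified traces of the meridian are computed, separately for two families of $r$. The recent treatment of $\mathfrak{osp}(2\vert 2n)$ by Porter and Young \cite{PY} also passes through unimodularity and the modified trace before reaching modularity. The general criterion of \cite{GPR} takes a modified trace and unimodularity as input, along with conditions on the $S$-matrix and the M\"uger centre.

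We replace these steps by one calculation. Let $N$ be the order of $-q^2$. We write down numbers $\qd(x)$, without assuming that they come from a trace, and evaluate the meridian which they define. Below, $e$ and $f$ are modifications of the generators $E$ and $F$, and $\FR$ is the group of weights of the one-dimensional modules in degree zero.

\begin{thm}[Theorem \ref{thm:meridian}]\label{thm:introMeridian}
Let $W\in\cat$ have degree zero. A Kirby meridian around $W$ acts on the weight space $W_s$ by an explicit non-zero multiple of $f^{N-1}e^{N-1}$ if $s\in\FR$, and by zero otherwise.
\end{thm}

The proof amounts to averaging a Laurent polynomial over the $N$th roots of unity. The modularity condition then follows from Schur's lemma and one matrix coefficient. In turn, the modularity condition shows that $f^{N-1}e^{N-1}$ identifies the coinvariants of a projective module with its invariants, and inverting this map defines the modified trace. Thus the usual order of deduction is reversed. We need no handle slides, transparent morphisms, Hopf link formulae or Gauss sums, and no prior knowledge of unimodularity or of modified traces. The congruence class of $r$ enters only through a table in Section \ref{sec:grading}. We also prove the preparatory results, including the hexagon identities, so that no result of \cite{CHRY} is used.

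Several of the ideas have earlier sources. The passage from $\osp$ at $q$ to relations of $\mathfrak{sl}(2)$ type at $-q^2$ is classical \cite{Sal,AB} and is an instance of bosonization \cite{Maj}. The reduction of the ribbon condition to generic objects is due to Geer and Patureau-Mirand \cite{GP}. Kirby colours are related to integrals in \cite{DGP20,GHP}. Theorem \ref{thm:introMeridian} is an explicit graded analogue of the fact that the Drinfeld map of a factorizable Hopf algebra sends an integral to a cointegral; compare \cite{DGP18}. Our construction of the trace is modelled on Higman's criterion \cite{Hig} and is close in spirit to \cite{BBG,GKP}. What we contribute is the direct evaluation of the meridian and its use as the common source of the trace and of modularity. We do not revisit the results of \cite{CHRY} on state spaces and $\widehat{Z}$-invariants.

\section{Preliminary material}

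We work over $\C$.

\subsection{Monoidal categories}\label{sec:monoidal}

In a pivotal category we use the duality morphisms $\coev_V:\unit\to V\otimes V^\vee$ and $\ev_V:V\otimes V^\vee\to\unit$. The right partial trace of $\phi\in\End(W\otimes V)$ is
\[
\ptr_V(\phi)=(\id_W\otimes\ev_V)(\phi\otimes\id_{V^\vee})(\id_W\otimes\coev_V).
\]
We use two standard facts \cite{EGNO,TV}. First, in a rigid abelian category, the tensor product of a projective object with any object is projective. Second, in a braided pivotal category, $\theta_V=\ptr_V(c_{V,V})$ is a natural automorphism satisfying
\begin{equation}\label{eq:balance}
\theta_{W\otimes V}=c_{V,W}\,c_{W,V}\,(\theta_W\otimes\theta_V),
\end{equation}
and the same holds for the family $\theta'$ defined by $(\theta'_V)^\vee=\theta_{V^\vee}$. The category is \emph{ribbon} if $\theta=\theta'$. In a ribbon category, a meridian coloured by $V$ around a strand coloured by $W$ evaluates to
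\[
\Phi_{V,W}=\ptr_V(c_{V,W}\,c_{W,V})\in\End(W).
\]

\subsection{Relative modular categories}

A \emph{modified trace} on the projective objects of a linear abelian ribbon category is a family of linear maps $\mt_P:\End(P)\to\C$, for $P$ projective, such that
\[
\mt_P(\phi'\phi)=\mt_{P'}(\phi\phi'),\qquad \mt_{P\otimes W}(\eta)=\mt_P(\ptr_W\eta)
\]
for all $\phi:P\to P'$ and $\phi':P'\to P$ between projectives, all objects $W$ and all $\eta\in\End(P\otimes W)$. Put $\qd(P)=\mt_P(\id_P)$.

\begin{Def}[\cite{CGP,DR}]\label{def:relMod}
Let $\Gr$ and $\FR$ be abelian groups. Let $\SSS=-\SSS$ be a subset of $\Gr$, no finite collection of whose translates covers $\Gr$. A linear abelian ribbon category $\cat$ is a \emph{modular $\Gr$-category relative to $(\FR,\SSS)$} if it is equipped with the following.
\begin{enumerate}
\item A decomposition $\cat=\bigoplus_{g\in\Gr}\cat_g$ with $\unit\in\cat_0$, $\cat_g^\vee\subset\cat_{-g}$ and $\cat_g\otimes\cat_h\subset\cat_{g+h}$.
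\item A monoidal functor $\sigma:\FR\to\cat_0$ with $\sigma_0=\unit$ and $\theta_{\sigma_s}=\id$, such that $V\otimes\sigma_s\not\simeq V$ if $V$ is simple and $s\neq0$.
\item A bicharacter $\psi:\Gr\times\FR\to\C^\times$ with $c_{\sigma_s,V}\,c_{V,\sigma_s}=\psi(g,s)\id$ for $V\in\cat_g$.
\item For each $g\notin\SSS$, a finite set $\Theta(g)$ of simple objects with epic evaluation such that the objects $V\otimes\sigma_s$, for $V\in\Theta(g)$ and $s\in\FR$, are pairwise non-isomorphic, and each object of $\cat_g$ is a finite direct sum of copies of them.
\item A non-zero modified trace on projective objects.
\item A scalar $\zeta\in\C^\times$, the \emph{relative modularity parameter}, such that for all $g,h\notin\SSS$ and $V,V'\in\Theta(g)$,
\[
\qd(V)\sum_{U\in\Theta(h)}\qd(U)\,\Phi_{U,V\otimes V'^\vee}=
\begin{cases}
\zeta\,\coev_V\circ\ev_V&\text{if }V=V',\\
0&\text{otherwise.}
\end{cases}
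\]
\end{enumerate}
\end{Def}

Condition (6) is usually drawn as a skein relation, in which the sum is a meridian labelled by the \emph{Kirby colour} $\sum_{U\in\Theta(h)}\qd(U)\,U$.

\section{The category of weight modules}

\subsection{The unrolled quantum group}

Fix $r\geq3$ with $r\neq4$ and write $q^\lambda=e^{2\pi\sqrt{-1}\lambda/r}$ for $\lambda\in\C$. Let
\[
\xi=-q^{-2},\qquad N=\text{the order of }\xi,\qquad (\xi)_a=\prod_{j=1}^a(1-\xi^j).
\]
The values of $N$ are listed in Section \ref{sec:grading}. We have $(\xi)_a\neq0$ for $a<N$ and $(\xi)_{N-1}=N$. If $BA=\xi AB$, then the quantum binomial theorem \cite[\S IV.2]{Kas} gives
\begin{equation}\label{eq:binomial}
\frac{(A+B)^n}{(\xi)_n}=\sum_{a+b=n}\frac{A^aB^b}{(\xi)_a(\xi)_b}\quad(n<N),\qquad (A+B)^N=A^N+B^N.
\end{equation}

The Hopf superalgebra $\Uq$ has even commuting generators $H,K^{\pm1}$ and odd generators $E,F$, with relations
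\begin{gather*}
[H,E]=2E,\qquad [H,F]=-2F,\qquad KE=q^2EK,\qquad KF=q^{-2}FK,\\
EF+FE=\frac{K-K^{-1}}{q-q^{-1}},\qquad E^N=F^N=0.
\end{gather*}
The element $H$ is primitive, $K$ is group-like, $\Delta E=1\otimes E+E\otimes K$ and $\Delta F=K^{-1}\otimes F+F\otimes1$. The objects of $\cat$ are the finite dimensional supermodules on which $H$ is diagonalizable and $K=q^H$. The morphisms are the even module maps.

We first remove the Koszul signs. Regard parity as part of the weight, so that each $V\in\cat$ is graded by $\Lambda=\C\times\Ztwo$, with weight spaces $V_x$. For $x=(\lambda,p)$ and $y=(\mu,p')$ set
\[
\alpha=(2,\bar1),\qquad \chi(x,y)=(-1)^{pp'}q^{\lambda\mu/2},\qquad z_x=\chi(\alpha,x)=(-1)^pq^\lambda .
\]
Then $\chi$ is a symmetric bicharacter and $z_\alpha=\xi^{-1}$. Let $\pi$ be the parity operator, acting on $V_x$ by $(-1)^p$, and put
\[
L=K\pi,\qquad e=(1-\xi)(q^{-1}-q)E\pi,\qquad f=F.
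\]
Since $\pi$ anticommutes with $E$ and $F$, an object of $\cat$ is the same as a finite dimensional $\Lambda$-graded vector space with operators $e$ and $f$ of degrees $\alpha$ and $-\alpha$ such that
\begin{equation}\label{eq:relations}
[e,f]=(1-\xi)(L-L^{-1}),\qquad e^N=f^N=0,
\end{equation}
where $L$ acts on $V_x$ by $z_x$. From now on, brackets and tensor products of operators carry no signs. In this convention the action on a tensor product is
\begin{equation}\label{eq:coproduct}
\Delta e=1\otimes e+e\otimes L,\qquad \Delta f=L^{-1}\otimes f+f\otimes1.
\end{equation}
Note that $eL=\xi Le$ and $Lf=\xi fL$. In particular, \eqref{eq:binomial} confirms that $(\Delta e)^N=(\Delta f)^N=0$. Expanding commutators with \eqref{eq:relations} and summing a geometric series gives
\begin{equation}\label{eq:commutators}
\begin{aligned}
{}[e,f^a]&=(1-\xi^a)(f^{a-1}L-L^{-1}f^{a-1}),\\
[e^a,f]&=(1-\xi^a)(Le^{a-1}-e^{a-1}L^{-1}).
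\end{aligned}
\end{equation}

The dual $V^\vee$ is the linear dual, with action defined by the antipode $S(e)=-eL^{-1}$, $S(f)=-Lf$. The square of $S$ is conjugation by $L$, and $L^N$ is central. Hence the group-like operator $L^{1-N}$ makes $\cat$ pivotal, with
\[
\coev_V(1)=\sum_iv_i\otimes v_i^\vee,\qquad \ev_V(v\otimes\varphi)=\varphi(L^{1-N}v)
\]
for dual bases $\{v_i\}$ and $\{v_i^\vee\}$.

\subsection{Generic modules}

Let $x\in\Lambda$ and $z=z_x$. The Verma module $M_x$ has a basis $v_0,\dots,v_{N-1}$, with $v_n$ of weight $x-n\alpha$, and
\[
fv_n=v_{n+1},\qquad ev_n=\kappa_nv_{n-1},
\]
where $v_{-1}=v_N=0$ and
\begin{equation}\label{eq:kappa}
\kappa_n=(1-\xi^n)(z-\xi^{1-n}z^{-1})=z+\xi z^{-1}-\xi^nz-\xi^{1-n}z^{-1}.
\end{equation}
The relations \eqref{eq:relations} hold because $\kappa_0=\kappa_N=0$ and $\kappa_{n+1}-\kappa_n=(1-\xi)(\xi^nz-\xi^{-n}z^{-1})$. By \eqref{eq:commutators}, any vector of weight $x$ which is killed by $e$ is the image of $v_0$ under a morphism from $M_x$.

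Call $x$ \emph{generic} if $z_x^{2N}\neq1$. This depends only on $x$ modulo $\Z\alpha$.

\begin{Lem}\label{lem:generic}
If $x$ is generic, then $M_x$ is simple and projective, and $M_x^\vee\simeq M_{(N-1)\alpha-x}$. A module whose weights are all generic is a direct sum of modules $M_x$ with $x$ generic.
\end{Lem}

\begin{proof}
Since $\kappa_1,\dots,\kappa_{N-1}\neq0$, the module $M_x$ is simple and $v_0=e^{N-1}v$ for some weight vector $v$. Given a surjection $W\to M_x$, lift $v$ to a vector $w$ of the same weight. Then $e^{N-1}w$ lifts $v_0$ and is killed by $e$, so it defines a section. Hence $M_x$ is projective.

A simple module with generic weights contains a weight vector killed by $e$, and so is isomorphic to some $M_x$. Applied to $M_x^\vee$, this gives the stated isomorphism. The last assertion follows by splitting off simple quotients one at a time.
\end{proof}

We will use the following observation twice.
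\begin{equation}\label{eq:shift}
\text{For each $W\in\cat$ there is a generic $y$ such that $W\otimes M_y$ has generic weights.}
\end{equation}
Indeed, $W$ has finitely many weights, so only countably many $y$ are excluded.

\subsection{Braiding}

Put $\Exp(A)=\sum_{a=0}^{N-1}A^a/(\xi)_a$. On $V\otimes W$, let $T=\Exp(e\otimes f)$ and let $D$ act on $V_x\otimes W_y$ by $\chi(x,y)$. Set $R=DT$, and let $c_{V,W}$ be $R$ followed by the unsigned flip.

\begin{Prop}
The maps $c_{V,W}$ are a braiding on $\cat$.
\end{Prop}

\begin{proof}
They are natural and preserve weights. They are invertible because $T$ is unipotent. Since $\chi$ is a bicharacter,
\begin{equation}\label{eq:D}
D^{-1}(e\otimes1)D=e\otimes L^{-1},\qquad D^{-1}(f\otimes1)D=f\otimes L,
\end{equation}
and likewise with the two factors exchanged. By \eqref{eq:coproduct} and \eqref{eq:D}, the map $c_{V,W}$ commutes with $e$ and $f$ if and only if
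\[
[1\otimes e,T]=T(e\otimes L)-(e\otimes L^{-1})T,\qquad
[T,f\otimes1]=(L\otimes f)T-T(L^{-1}\otimes f).
\]
Term by term, these are the identities \eqref{eq:commutators}. The extra term on each right hand side vanishes because $e^N=f^N=0$.

The hexagon identities read $R_{U\otimes V,W}=R_{13}R_{23}$ and $R_{U,V\otimes W}=R_{13}R_{12}$. After moving the factors $D$ to the left with \eqref{eq:D} and cancelling them, each becomes $\Exp(A+B)=\Exp(A)\Exp(B)$, where, respectively,
\[
(A,B)=(e\otimes L\otimes f,\ 1\otimes e\otimes f),\qquad (A,B)=(e\otimes L^{-1}\otimes f,\ e\otimes f\otimes1).
\]
In both cases $BA=\xi AB$, and $A^aB^b=0$ for $a+b\geq N$. So \eqref{eq:binomial} applies.
\end{proof}

\subsection{Ribbon structure}

If $v\in V_x$ is killed by $e$, then $c_{V,V}(v\otimes v')=\chi(x,y)\,v'\otimes v$ for $v'\in V_y$. Therefore
\begin{equation}\label{eq:twist}
\theta_Vv=\chi(x,x)z_x^{1-N}v=\chi\big(x,x-(N-1)\alpha\big)v.
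\end{equation}

\begin{Prop}\label{prop:ribbon}
The category $\cat$ is ribbon.
\end{Prop}

\begin{proof}
The scalar in \eqref{eq:twist} is unchanged by $x\mapsto(N-1)\alpha-x$. By Lemma \ref{lem:generic}, it follows that $\theta=\theta'$ on all modules with generic weights. For arbitrary $W$ we argue as in \cite{GP}. Choose $y$ as in \eqref{eq:shift}. Then $\theta=\theta'$ on both $M_y$ and $W\otimes M_y$, so \eqref{eq:balance} gives $(\theta_W-\theta'_W)\otimes\theta_{M_y}=0$. Hence $\theta_W=\theta'_W$.
\end{proof}

\subsection{Grading and free realization}\label{sec:grading}

Define subgroups $\FR\subset\Lambda_0\subset\Lambda$ by the following table, which also records $N$ and the index $m=[\Lambda_0:\FR]$.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{l|c|c|c|c}
 & N & \Lambda_0 & \FR & m\\ \hline
r\equiv1\bmod2 & 2r & 2\Z\times\Ztwo & 2r\Z\times\Ztwo & r\\
r\equiv2\bmod4 & r & 2\Z\times\Ztwo & r\Z\times\Ztwo & r/2\\
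r\equiv0\bmod8 & r/2 & \Z\times\Ztwo & r\Z\times\Ztwo & r\\
r\equiv4\bmod8 & r/4 & \Z\alpha & N\Z\alpha & r/4
\end{array}
\]

\begin{Lem}\label{lem:lattice}
The following statements hold.
\begin{enumerate}
\item $\FR=\{s\in\Lambda_0\mid\chi(s,y)^2=1\text{ for all }y\in\Lambda_0\}$, and $\alpha\in\Lambda_0\setminus\FR$.
\item $\chi(s,s)z_s^{1-N}=1$ for all $s\in\FR$.
\item $\Lambda_0$ is a finite index subgroup of the group of non-generic weights.
\end{enumerate}
\end{Lem}

\begin{proof}
We have $\chi((\lambda,p),(\mu,p'))^2=q^{\lambda\mu}$. The first coordinates of $\Lambda_0$ form a group $b\Z$ with $b\in\{1,2\}$. In every row, $q^{b^2}$ has order $m>2$, and $\FR$ consists of the elements of $\Lambda_0$ with first coordinate in $bm\Z$. This proves (1).

In the first three rows, $N$ is even and $s=(\lambda,p)\in\FR$ has $\lambda\in2\Z\cap r\Z$, so that $\chi(s,s)=z_s=(-1)^p$. In the last row, $\chi(s,s)=z_s=1$. This proves (2). The non-generic weights form the group $\frac{r}{2N}\Z\times\Ztwo$, which gives (3).
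\end{proof}

Let $\Gr=\Lambda/\Lambda_0$, whose elements we view as cosets, and let $\SSS\subset\Gr$ be the set of non-generic cosets. It is a finite subgroup of an infinite group, so it is of the kind required in Definition \ref{def:relMod}. Let $\cat_g$ consist of the modules with weights in $g$.

For $s\in\FR$ we have $z_s^2=1$, so there is a one-dimensional module $\sigma_s$ of weight $s$. Set $\psi(y+\Lambda_0,s)=\chi(y,s)^2$, which is well defined by Lemma \ref{lem:lattice}(1). For $g\notin\SSS$, choose any set $I_g$ of representatives of the $m$ orbits of $\FR$ on $g$, and put $\Theta(g)=\{M_x\mid x\in I_g\}$.

\begin{Prop}\label{prop:data}
These data satisfy conditions (1)--(4) of Definition \ref{def:relMod}.
\end{Prop}

\begin{proof}
Condition (1) holds because $\alpha\in\Lambda_0$. Clearly $\sigma_s\otimes\sigma_{s'}=\sigma_{s+s'}$, and $\theta_{\sigma_s}=\id$ by \eqref{eq:twist} and Lemma \ref{lem:lattice}(2). The weights of a simple module $V$ form a finite subset of one coset of $\Z\alpha\simeq\Z$. No non-zero translation preserves such a set, so $V\otimes\sigma_s\simeq V$ forces $s=0$. This proves (2).

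Condition (3) holds because $T$ is the identity when one factor is $\sigma_s$. Condition (4) follows from Lemma \ref{lem:generic} and the isomorphisms $M_x\otimes\sigma_s\simeq M_{x+s}$; the evaluation of any non-zero module is surjective.
\end{proof}

\section{Relative modularity}

\subsection{The Kirby meridian}

For generic $x$, with $z=z_x$, define the non-zero number
\begin{equation}\label{eq:d}
\qd(x)=q\,\frac{z-\xi z^{-1}}{z^N-z^{-N}}.
\end{equation}
For now this is only a formula. For $h\in\Gr\setminus\SSS$ and $W\in\cat_0$, put
\[
\Phi^h_W=\sum_{x\in I_h}\qd(x)\,\Phi_{M_x,W}\in\End_\cat(W).
\]

We need the action of $e^af^a$ on $M_x$. On the vector $v_n$, of weight $y=x-n\alpha$, it is multiplication by $\kappa_{n+1}\cdots\kappa_{n+a}$. (If $f^av_n=0$, then this product contains $\kappa_N=0$.) By \eqref{eq:kappa} and $z_y=\xi^nz_x$, the product equals
\[
p_a(x,y)=\prod_{j=0}^{a-1}\big(z_x+\xi z_x^{-1}-\xi^{j+1}z_y-\xi^{-j}z_y^{-1}\big).
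\]
For fixed $y$, this is a monic polynomial of degree $a$ in $z_x+\xi z_x^{-1}$. The key step is to fix the weight $y$ and sum over the $N$ Verma modules in which it occurs.

\begin{Lem}\label{lem:average}
For generic $y$ and $0\leq a\leq N-1$,
\[
\sum_{n=0}^{N-1}\qd(y+n\alpha)\,p_a(y+n\alpha,y)=
\begin{cases}
qN&\text{if }a=N-1,\\
0&\text{otherwise.}
\end{cases}
\]
\end{Lem}

\begin{proof}
As $n$ varies, $z=z_{y+n\alpha}$ runs over the solutions of $z^N=z_y^N$. The denominator in \eqref{eq:d} is therefore constant. It remains to sum the Laurent polynomial
\[
u(z)=(z-\xi z^{-1})\,P(z+\xi z^{-1}),\qquad P\text{ monic of degree }a,
\]
over these solutions. Only exponents divisible by $N$ contribute. All exponents of $u$ lie between $-a-1$ and $a+1$, and its constant term is zero because $u(\xi z^{-1})=-u(z)$. So the sum vanishes if $a<N-1$. If $a=N-1$, then the extreme terms of $u$ are $z^N-z^{-N}$ and the sum is $N(z_y^N-z_y^{-N})$.
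\end{proof}

Set
\[
J=\frac{1}{qN}f^{N-1}e^{N-1}.
\]
This operator preserves weight spaces and commutes with all morphisms of $\cat$.

\begin{Thm}\label{thm:meridian}
Let $h\in\Gr\setminus\SSS$, $W\in\cat_0$ and $w\in W_s$. Then
\[
\Phi^h_Ww=
\begin{cases}
-m\,\psi(h,s)\,z_s^{1-N}Jw&\text{if }s\in\FR,\\
0&\text{otherwise.}
\end{cases}
\]
\end{Thm}

\begin{proof}
Let $V\in\cat$ and $v\in V_y$. The vector $c_{V,W}c_{W,V}(w\otimes v)$ is a combination of the vectors $f^be^aw\otimes e^bf^av$. By weight, only the terms with $a=b$ contribute to the partial trace over $V$. Their coefficients are
\[
\frac{\chi(s+a\alpha,y-a\alpha)\,\chi(y,s)}{(\xi)_a^2}=\frac{\xi^{a^2}z_s^{-a}}{(\xi)_a^2}\,\chi(s,y)^2z_y^a.
\]
The partial trace inserts a further factor $z_y^{1-N}$. Taking $V=M_x$ and summing over $x$, we obtain
\[
\Phi^h_Ww=\sum_{a=0}^{N-1}\frac{\xi^{a^2}z_s^{-a}}{(\xi)_a^2}\,C_a\,f^ae^aw,
\qquad
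C_a=\sum_{(x,y)}\chi(s,y)^2z_y^{a+1-N}\qd(x)\,p_a(x,y),
\]
where $x\in I_h$ and $y=x-n\alpha$ with $0\leq n<N$.

Translate both $x$ and $y$ by $s'\in\FR$, and let $\epsilon=z_{s'}=\pm1$. The four factors in a summand of $C_a$ are multiplied by $1$, $\epsilon^{a+1-N}$, $\epsilon^{1-N}$ and $\epsilon^a$, so the summand is unchanged. We may therefore sum instead over $y\in I_h$ and $x=y+n\alpha$. Lemma \ref{lem:average} now gives $C_a=0$ for $a<N-1$ and
\[
C_{N-1}=qN\sum_{y\in I_h}\chi(s,y)^2.
\]
By Lemma \ref{lem:lattice}(1), $\chi(s,-)^2$ is a character of $\Lambda_0/\FR$ which is trivial exactly when $s\in\FR$. So the last sum is $m\,\psi(h,s)$ if $s\in\FR$ and is zero otherwise. To finish, use $(\xi)_{N-1}=N$ and $q\xi^{(N-1)^2}=q\xi=-q^{-1}$.
\end{proof}

\begin{Prop}\label{prop:cut}
Let $g,h\in\Gr\setminus\SSS$ and $x,x'\in g$. If $x-x'\notin\FR$, then $\Phi^h_{M_x\otimes M_{x'}^\vee}=0$. Moreover,
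\begin{equation}\label{eq:cut}
\qd(x)\,\Phi^h_{M_x\otimes M_x^\vee}=-m\,\coev_{M_x}\circ\ev_{M_x}.
\end{equation}
\end{Prop}

\begin{proof}
Put $W=M_x\otimes M_{x'}^\vee$. By Theorem \ref{thm:meridian}, the image of $\Phi^h_W$ is a submodule with weights in $\FR$. Since $\alpha\notin\FR$, both $e$ and $f$ act on it by zero, so it is a sum of modules $\sigma_s$. The space
\[
\Hom_\cat(\sigma_s,W)\simeq\Hom_\cat(M_{x'+s},M_x)
\]
is one-dimensional if $s=x-x'$ and is zero otherwise. This proves the first claim. For $x=x'$ it shows that $\Phi^h_W$ factors through $\coev_{M_x}$. As $\ev_{M_x}$ spans $\Hom_\cat(W,\unit)$, the morphism $\Phi^h_W$ is a multiple of $\coev_{M_x}\circ\ev_{M_x}$.

To find the multiple, apply both sides of \eqref{eq:cut} to $v_0\otimes v_0^\vee$, which has weight zero, and compare the coefficients of $v_{N-1}\otimes v_{N-1}^\vee$. On the right the coefficient is $-mz^{1-N}$, where $z=z_x$. On the left, $\Phi^h_W$ acts as $-mJ$. From $S(e)=-eL^{-1}$ and \eqref{eq:kappa} we get
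\[
ev_{n-1}^\vee=(1-\xi^{-n})(1-\xi^{1-n}z^{-2})\,v_n^\vee.
\]
Since $ev_0=0$, it follows that $e^{N-1}(v_0\otimes v_0^\vee)=\gamma\,v_0\otimes v_{N-1}^\vee$, where
\[
\gamma=\prod_{n=1}^{N-1}(1-\xi^{-n})(1-\xi^{1-n}z^{-2})=N\,\frac{1-z^{-2N}}{1-\xi z^{-2}}=\frac{qNz^{1-N}}{\qd(x)}.
\]
By \eqref{eq:coproduct}, the coefficient of $v_{N-1}\otimes v_{N-1}^\vee$ in $f^{N-1}(v_0\otimes v_{N-1}^\vee)$ is $1$. So the coefficient on the left of \eqref{eq:cut} is also $-mz^{1-N}$.
\end{proof}

\subsection{The modified trace}

On weight zero vectors, Theorem \ref{thm:meridian} and \eqref{eq:cut} give
\begin{equation}\label{eq:J}
\qd(x)\,Ju=\ev_{M_x}(u)\,\coev_{M_x}(1),\qquad u\in(M_x\otimes M_x^\vee)_0,
\end{equation}
for every generic $x$. Call a vector \emph{invariant} if it has weight zero and is killed by $e$ and $f$.

\begin{Lem}\label{lem:J}
Let $Q\in\cat$ be projective.
\begin{enumerate}
\item Every invariant vector of $Q$ is of the form $Ju$ with $u\in Q_0$.
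\item If $u\in Q_0$ and $Ju=0$, then every morphism $Q\to\unit$ kills $u$.
\end{enumerate}
\end{Lem}

\begin{proof}
Both properties pass to direct sums and direct summands. Choose $y$ for $Q$ as in \eqref{eq:shift}. The surjection $\id\otimes\ev_{M_y}:Q\otimes M_y\otimes M_y^\vee\to Q$ splits, so by Lemma \ref{lem:generic} we may assume that $Q=M_x\otimes M_y^\vee$ with $x$ and $y$ generic. If $x\neq y$, then $\Hom_\cat(\unit,Q)$ and $\Hom_\cat(Q,\unit)$ vanish. If $x=y$, then they are spanned by $\coev_{M_x}$ and $\ev_{M_x}$, and both claims follow from \eqref{eq:J}.
\end{proof}

\begin{Prop}\label{prop:trace}
There is a modified trace on the projective objects of $\cat$ such that $\qd(M_x)=\qd(x)$ for all generic $x$.
\end{Prop}

\begin{proof}
A morphism $\phi:P\to P'$ of projectives determines the invariant vector $\hat\phi=(\phi\otimes\id)\coev_P(1)$ of the projective module $P'\otimes P^\vee$. By Lemma \ref{lem:J}(1), we have $\hat\phi=Ju$ for some $u$ of weight zero. When $P=P'$, define
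\[
\mt_P(\phi)=\ev_P(u).
\]
This is independent of $u$ by Lemma \ref{lem:J}(2), and hence is linear in $\phi$. Equation \eqref{eq:J} gives $\mt_{M_x}(\id)=\qd(x)$.

Let $\phi:P\to P'$ and $\phi':P'\to P$, and write $\hat\phi=Ju$. Since $J$ commutes with morphisms,
\[
\widehat{\phi'\phi}=J(\phi'\otimes\id)u,\qquad \widehat{\phi\phi'}=J(\id\otimes\phi'^\vee)u.
\]
Cyclicity now follows from the identity $\ev_P\circ(\phi'\otimes\id)=\ev_{P'}\circ(\id\otimes\phi'^\vee)$.

Let $\eta\in\End_\cat(P\otimes W)$ and write $\hat\eta=Ju$. The morphism
\[
\rho=\id\otimes\ev_W\otimes\id:P\otimes W\otimes W^\vee\otimes P^\vee\to P\otimes P^\vee
\]
satisfies $\widehat{\ptr_W\eta}=\rho(\hat\eta)=J\rho(u)$ and $\ev_P\circ\rho=\ev_{P\otimes W}$. Hence $\mt_P(\ptr_W\eta)=\ev_{P\otimes W}(u)=\mt_{P\otimes W}(\eta)$.
\end{proof}

\subsection{The main theorem}

\begin{Thm}\label{thm:main}
Let $r\geq3$ and $r\neq4$. With the data of Section \ref{sec:grading} and the trace of Proposition \ref{prop:trace}, the category $\cat$ is a modular $\Gr$-category relative to $(\FR,\SSS)$, with relative modularity parameter $\zeta=-m$.
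\end{Thm}

\begin{proof}
The category is ribbon by Proposition \ref{prop:ribbon}. Conditions (1)--(4) of Definition \ref{def:relMod} are Proposition \ref{prop:data}, and condition (5) is Proposition \ref{prop:trace}. The latter also shows that $\Phi^h_W$ is the meridian labelled by the Kirby colour, so condition (6) is Proposition \ref{prop:cut}.
\end{proof}

The orientation of the meridian in condition (6) is immaterial. Reversing it replaces $M_x$ by $M_x^\vee$, hence $z$ by $\xi z^{-1}$ and $h$ by $-h$, and \eqref{eq:d} is invariant under this substitution. As in any relative modular category, the product of the two stabilization coefficients equals $\zeta$ \cite[Proposition 1.2]{DR}, so $\cat$ is also non-degenerate.

\begin{Rem}\label{rem:compare}
Suppose that $r\not\equiv4\bmod8$. Then $N$, which is denoted by $r_0$ in \cite{CHRY}, is even and $q^N=\pm1$. Our structure agrees with that of \cite{CHRY}, as follows.
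\begin{enumerate}
\item Their super quantum integers are $\llbracket j\rrbracket=(-q)^{j-1}(1-\xi^j)/(1-\xi)$, and $(E\pi)^a=(-1)^{a(a-1)/2}E^a\pi^a$. So $T$ is their operator $\tilde R$, acting with Koszul signs, and the braidings coincide.
\item Since $L^{1-N}=\pi K^{1-N}$, the pivotal structures coincide.
\item The groups $\Gr$ and $\FR$ and the functor $\sigma$ are theirs by construction. Their set $\SSS$ consists of the cosets containing some $x$ with $M_x$ not simple. This is our $\SSS$, because by \eqref{eq:kappa} a non-generic $M_x$ is simple only if $z_x^2=\xi$, which cannot hold for both $x$ and $x+\alpha$.
\item Their module $V_{(\lambda,p)}$ is $M_{(\lambda+N-1,p)}$, for which \eqref{eq:d} becomes
\[
(-1)^p\,\frac{q^\lambda+q^{-\lambda}}{q^{N\lambda}-q^{-N\lambda}}.
\]
This is their modified dimension. Every projective is a summand of some $M_y\otimes W$ with $y$ generic, so these values determine the trace.
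\end{enumerate}
\end{Rem}

\begin{Rem}
Suppose that $r\equiv4\bmod8$. Then $N$ is odd and $L^{1-N}=K^{1-N}$, so $\ev_V$ carries no Koszul sign. The pivotal structures shown in \cite{CHRY} not to be ribbon all carry this sign. For our choice, the odd line of $H$-weight zero has twist $-1$ and cannot belong to a free realization. This is why $\Gr$ records parity in this case. The resulting structure resembles that of unrolled quantum $\mathfrak{sl}(2)$ at an odd root of unity \cite{DGP20}.
\end{Rem}

\begin{thebibliography}{DGP20}

\bibitem[AB]{AB} D. Arnaudon and M. Bauer, \emph{Scasimir operator, scentre and representations of $U_q(osp(1|2))$}, Lett. Math. Phys. \textbf{40} (1997).

\bibitem[BBG]{BBG} A. Beliakova, C. Blanchet and A. M. Gainutdinov, \emph{Modified trace is a symmetrised integral}, arXiv:1801.00321.

\bibitem[CGP]{CGP} F. Costantino, N. Geer and B. Patureau-Mirand, \emph{Quantum invariants of $3$-manifolds via link surgery presentations and non-semi-simple categories}, J. Topol. \textbf{7} (2014), arXiv:1202.3553.

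\bibitem[CHRY]{CHRY} F. Costantino, M. Harper, A. Robertson and M. B. Young, \emph{Non-semisimple topological field theory and $\widehat{Z}$-invariants from $\osp$}, arXiv:2407.12181.

\bibitem[DR]{DR} M. De Renzi, \emph{Non-semisimple extended topological quantum field theories}, Mem. Amer. Math. Soc. \textbf{277} (2022).

\bibitem[DGP18]{DGP18} M. De Renzi, N. Geer and B. Patureau-Mirand, \emph{Renormalized Hennings invariants and $2+1$-TQFTs}, Comm. Math. Phys. \textbf{362} (2018).

\bibitem[DGP20]{DGP20} M. De Renzi, N. Geer and B. Patureau-Mirand, \emph{Non-semisimple quantum invariants and TQFTs from small and unrolled quantum groups}, Algebr. Geom. Topol. \textbf{20} (2020), arXiv:1812.10685.

\bibitem[EGNO]{EGNO} P. Etingof, S. Gelaki, D. Nikshych and V. Ostrik, \emph{Tensor categories}, Math. Surveys Monogr. 205, Amer. Math. Soc., 2015.

\bibitem[GHP]{GHP} N. Geer, N. P. Ha and B. Patureau-Mirand, \emph{Modified graded Hennings invariants from unrolled quantum groups and modified integral}, arXiv:2006.12050.

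\bibitem[GKP]{GKP} N. Geer, J. Kujawa and B. Patureau-Mirand, \emph{M-traces in (non-unimodular) pivotal categories}, Algebr. Represent. Theory \textbf{25} (2022).

\bibitem[GP]{GP} N. Geer and B. Patureau-Mirand, \emph{The trace on projective representations of quantum groups}, Lett. Math. Phys. \textbf{108} (2018), arXiv:1610.09129.

\bibitem[GPR]{GPR} N. Geer, B. Patureau-Mirand and M. Rupert, \emph{Some remarks on relative modular categories}, arXiv:2110.15518.

\bibitem[Hig]{Hig} D. G. Higman, \emph{Modules with a group of operators}, Duke Math. J. \textbf{21} (1954).

\bibitem[Kas]{Kas} C. Kassel, \emph{Quantum groups}, Grad. Texts in Math. 155, Springer, 1995.

\bibitem[Maj]{Maj} S. Majid, \emph{Cross products by braided groups and bosonization}, J. Algebra \textbf{163} (1994).

\bibitem[PY]{PY} S. Porter and M. B. Young, \emph{Relative modular categories from $\mathfrak{osp}(2\vert 2n)$}, arXiv:2608.06333.

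\bibitem[Sal]{Sal} H. Saleur, \emph{Quantum $osp(1,2)$ and solutions of the graded Yang--Baxter equation}, Nuclear Phys. B \textbf{336} (1990).

\bibitem[TV]{TV} V. Turaev and A. Virelizier, \emph{Monoidal categories and topological field theory}, Progr. Math. 322, Birkh\"auser, 2017.

\end{thebibliography}

\end{document}
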